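\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conU}{Assumption U}
\newtheorem*{conD}{Assumption D}
\newtheorem*{conS}{Assumption S}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\er}{\hfill$\diamondsuit$}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Or}{\mathcal O}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\Pe}{\Psi^{\rm eff}}
\newcommand{\tP}{\tilde\Psi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\LARGE\bf Effective $N$-body dynamics for the massless Nelson model at positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Schr\"odinger equation with Coulomb pair potentials from the massless Nelson model for slow and heavy particles at positive density, without scaling down the charges. Earlier results keep the particle number $N$ fixed as the speed $\ep$ tends to zero. For neutral particles the error per particle is $\Or(\ep)$ uniformly in $N$. For charged particles it is at most $\ep N^{2/3+o(1)}$, and the exponent $2/3$ is optimal. For a two-component plasma with normal charge fluctuations it is at most $\ep^{1/2-o(1)}$, again uniformly in $N$. The proofs rest on a Lieb-Robinson type bound which survives the semiclassical limit.
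\end{abstract}

\section{Introduction}

Matter consists of very many charges, and in its quantum theory the radiation field is routinely replaced by instantaneous pair potentials. For the massless Nelson model this replacement has been justified for a fixed number of slow particles. We ask what remains of it when the particles fill a large volume at fixed density.

The Hamiltonian acts on $L^2(\R^{3N})\otimes\mathcal F$, with $\mathcal F$ the bosonic Fock space over $L^2(\R^3)$. It reads
\[
H=\sum_{j=1}^N h(p_j)+\Hf+\sum_{j=1}^N\int dz\,\phi(z)\rho_j(z-x_j),\qquad h(p)=\sqrt{p^2+1},\quad p_j=-i\ep\nabla_{x_j},
\]
where $\phi$ is the field, $\Hf={\rm d}\Gamma(|k|)$, and $\rho_j$ is the charge distribution of particle $j$. At fixed positions $x$ the field has a ground state $\Omega(x)$ with energy
\[
E(x)=\frac12\sum_{j,l}V_{jl}(x_j-x_l),\qquad V_{jl}(z)=-\int dz'dz''\,\frac{\rho_j(z'-z)\rho_l(z'')}{4\pi|z'-z''|}.
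\]
Let $\He=\sum_jh(p_j)+E(x)$. For a normalized $\psi_0\in L^2(\R^{3N})$ we compare
\[
\Psi_t=e^{-iHt/\ep}\Pe_0\qquad\text{with}\qquad\Pe_t(x)=\psi_t(x)\,\Omega(x),\quad \psi_t=e^{-i\He t/\ep}\psi_0 .
\]
Teufel \cite{T02} proved that
\begin{equation}\label{old}
\|\Psi_t-\Pe_t\|\le C_N\,\ep\sqrt{\ln(1/\ep)}\,(1+|t|),
\end{equation}
without the logarithm if each particle is neutral. The constant depends on $N$ in an unspecified way.

For large $N$ the norm is too fine a measure, because every particle contributes to it. For a bounded operator $B$ on $L^2(\R^{3N})$ let $\osc_jB$ be its norm distance from the operators that act trivially on particle $j$. We define the error per particle by
\[
d_N(\Psi,\Psi')=\frac1N\sup\Big\{|\la\Psi,B\Psi\ra-\la\Psi',B\Psi'\ra|:\ B=B^*,\ \osc_jB\le1\text{ for all }j\Big\}.
\]
Up to normalization this is the quantum Wasserstein distance \cite{DMTL} of the reduced states of the particles. It bounds the mean trace distance of the one-particle density matrices, and likewise for any partition into clusters of bounded size. No semiclassical regularity is asked of $B$.

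A heuristic argument indicates what to expect. Retardation changes the velocity of particle $j$ by about $\ep^2\sum_l|x_j-x_l|^{-1}\sim\ep^2N^{2/3}$ if all currents are aligned. Wave functions resolve lengths of order $\ep$, so the error should be $\ep N^{2/3}$. For currents with random signs the sum is only $N^{1/6}$. It stops growing at $N\sim\ep^{-3}$, when the system outgrows the light cone, and this suggests the rate $\ep^{1/2}$.

Our main results, Theorems \ref{main}, \ref{lower} and \ref{plasma}, concern initial states of bounded density and times $|t|\le T$. With constants independent of $N$,
\begin{equation}\label{new}
d_N(\Psi_t,\Pe_t)\le\begin{cases}
C\,\ep&\text{for neutral particles},\\
C\,\ep\,N^{2/3}e^{C\sqrt{\ln N}}&\text{for charged particles},\\
C\,\ep^{1/2}e^{C\sqrt{\ln(1/\ep)}}&\text{for a charge-symmetric plasma}.
\end{cases}
\end{equation}
The second line is complemented by the lower bound $c\,\ep N^{2/3}/\ln N$. Thus, for general states of charged particles, an estimate uniform in $N$ is false, and the Coulomb description breaks down at $N=\ep^{-3/2+o(1)}$. The third line restores uniformity for states without macroscopic charge fluctuations. We also obtain norm estimates with explicit dependence on $N$, which give back (\ref{old}) for fixed $N$.

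Our charge distributions are smooth and compactly supported, which is more than \cite{T02} requires, and the particles are distinguishable as in \cite{T02}. We do not know whether the subpolynomial factors in (\ref{new}) are needed, or whether the exponent $1/2$ is optimal.

Let us compare with earlier work. Tenuta and Teufel \cite{TT} improved (\ref{old}), for quadratic dispersion, by including the Darwin term, which gives errors of order $\ep^2\ln(1/\ep)$ for semiclassical observables. Related results are \cite{Ten} for the Pauli-Fierz model, \cite{KT} for prescribed sources, and \cite{Dav,Hir,CM} for the weak coupling limit. In all of these the number of particles is fixed. Limits $N\to\infty$ in the Nelson model have been studied with vanishing charges, in which case the field stays dynamical and becomes classical, see e.g.\ \cite{LP}. The adiabatic theorems of \cite{BDF,HT} are uniform in the system size, but concern lattice systems with a spectral gap. Here there is no gap, and a signal of the field can reach of the order of $\ep^{-3}$ particles during the evolution.

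The dressing transformation is the one used in \cite{T02,TT}. Combining a Duhamel formula for observables with Lieb-Robinson bounds \cite{LR} is the strategy of \cite{BDF}, and commutators with Weyl operators were estimated for oscillator lattices in \cite{NRSS}. Truncating an interaction by means of particle propagation bounds is familiar from the Bose-Hubbard model \cite{FLS}. Weighting momenta by $(\ln N)^{-1/2}$ is a device from \cite{LaP}.

Section 2 contains a propagation bound that is uniform in $\ep$. Section 3 applies it to the Nelson model.

\section{A propagation bound uniform in $\ep$}

Throughout, $0<\ep\le\frac12$, $\la q\ra=(1+|q|^2)^{1/2}$ and $B^K(t)=e^{iKt/\ep}Be^{-iKt/\ep}$. The norm of a commutator with a vector such as $x_j$ is summed over the components. Proofs are written for $t\geq0$.

Taking the partial expectation of $B$ in a fixed state of particle $j$ changes $B$ by at most $2\osc_jB$. Doing this for all $j$ in turn shows that $B$ is within $2\sum_j\osc_jB$ of a constant. Hence $d_N\le4$ and $d_N(\Psi,\Psi')\le4\|\Psi-\Psi'\|$ for unit vectors.

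We use the representation \cite[Theorem 7.12]{LL}
\begin{equation}\label{levy}
h(p)=1+\int\nu(dz)\,(1-\cos z\cdot p),\qquad 0\le\nu(dz)\le C|z|^{-4}e^{-|z|/2}\,dz,
\end{equation}
with $\nu$ even. Set $h_q(p)=(h(p+\ep q)-h(p))/\ep$. Then $|h_q|\le|q|$ and
\begin{equation}\label{hq}
\tfrac i\ep[h(p),e^{iq\cdot x}]=ie^{iq\cdot x}h_q(p),\qquad h_q(p)=h_q(0)+\int\mu_q(dz)\,(e^{iz\cdot p}-1),\quad|\mu_q|\le|q||z|\nu .
\end{equation}
The gradient $\nabla h$ has a representation of the same kind. For self-adjoint $A$ we also use
\begin{equation}\label{chain}
[e^{iA},B]=i\int_0^1d\theta\,e^{i\theta A}[A,B]e^{i(1-\theta)A}.
\end{equation}

\subsection{Assumptions and results}

\begin{conU}
Let $K=\sum_jh(p_j)+U$ with $U=\sum_{j\le l}U_{jl}(x_j,x_l)$, where the $U_{jl}$ are real, smooth and periodic. In terms of their Fourier coefficients let
\[
u_{jl}=u_{lj}=\sum_{q,q'}\la q\ra^3\la q'\ra^3|\hat U_{jl}(q,q')|,
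\]
and let $\lambda\ge1$ satisfy $\sum_lu_{jl}\le\lambda^2$ for all $j$.
\end{conU}

The usual Lieb-Robinson bound for $\osc_jB^K(t)$ grows exponentially in $1/\ep$. We therefore propagate the weaker seminorm
\[
\|B\|_j=\inf_{B'}\Big(\|B-B'\|+\|[x_j,B']\|+\lambda^{-1}\|[p_j,B']\|\Big)\le\osc_jB .
\]
By (\ref{hq}) and (\ref{chain}),
\begin{equation}\label{basic}
\begin{gathered}
\|[e^{iq\cdot x_j},B]\|\le2\la q\ra\|B\|_j,\qquad\|[e^{iz\cdot p_j},B]\|\le(2+\lambda|z|)\|B\|_j,\\
\|[h_q(p_j),B]\|\le C\lambda|q|\,\|B\|_j .
\end{gathered}
\end{equation}

\begin{thm}\label{LRthm}
Assume {\bf U}, and let $G(t)$ be the matrix $\exp\big(C_0|t|(\lambda+u/\lambda)\big)$, with a sufficiently large universal constant $C_0$. Then for every bounded $B$
\begin{align}
\|B^K(t)\|_j&\le\sum_lG_{jl}(t)\|B\|_l,\label{LR1}\\
\osc_jB^K(t)&\le\osc_jB+\frac\lambda\ep\sum_lG_{jl}(t)\|B\|_l .\label{LR2}
\end{align}
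For $B=e^{iq\cdot x_l}h_q(p_l)$ one has in addition
\begin{equation}\label{LR3}
\sum_{i,j}\big\|[x_i,[x_j,B^K(t)]]\big\|\le C\ep^2\lambda^2e^{C\lambda|t|}\la q\ra^3 .
\end{equation}
\end{thm}

The matrix $G(t)$ is symmetric, with nonnegative entries and row sums at most $e^{2C_0\lambda|t|}$. The same number therefore bounds its norm on $\ell^2$.

We also need that particles move at bounded speed, up to exponentially small tails.

\begin{lem}\label{speed}
Let $\mathsf H$ be the sum of $\sum_jh(p_j)$ and an operator fibered over $x$. For $z\in\R^3$ and $b'\ge b\geq0$,
\[
\big\|1(|x_j-z|_\infty\ge b')\,e^{-i\mathsf Ht/\ep}\,1(|x_j-z|_\infty\le b)\big\|\le6\,e^{-(b'-b-4|t|)/2\ep}.
\]
With $(e^{iq\cdot x_l}h_q(p_l))^{\mathsf H}(t)$ in place of the propagator, the bound is $C|q|e^{-(b'-b-8|t|)/2\ep}$.
\end{lem}

\subsection{Proof of Theorem \ref{LRthm} and Lemma \ref{speed}}

A translation in phase space changes $K$ by a bounded operator that depends smoothly on the translation. By the Dyson series, all iterated commutators of $e^{-iKt/\ep}$ with the $x_j$ and $p_j$ are bounded. Thus the quantities below are finite.

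The Heisenberg equations for $x_j$ and $p_j$ give, whenever $[x_j,B]$ and $[p_j,B]$ are bounded,
\begin{equation}\label{heis}
\begin{aligned}
\|[x_j,B^K(t)]-[x_j,B]^K(t)\|&\le C\int_0^tds\,\|[p_j,B^K(s)]\|,\\
\|[p_j,B^K(t)]-[p_j,B]^K(t)\|&\le\int_0^tds\,\|[\nabla_jU,B^K(s)]\| .
\end{aligned}
\end{equation}
For each $j$ choose an operator $B_j$ and put
\[
m_j(t)=\|B-B_j\|+\|[x_j,B_j^K(t)]\|+\lambda^{-1}\|[p_j,B_j^K(t)]\|\ge\|B^K(t)\|_j .
\]
Expanding $U$ in its Fourier series and using (\ref{basic}), we get
\[
\|[\nabla_jU,B_j^K(s)]\|\le2\|\nabla_jU\|\,\|B-B_j\|+\|[\nabla_jU,B^K(s)]\|\le C\sum_lu_{jl}\big(m_j(s)+m_l(s)\big).
\]
Hence (\ref{heis}), applied to $B_j$, gives $m(t)\le m(0)+C_0\int_0^t(\lambda+u/\lambda)m(s)\,ds$ componentwise. Iterating and taking the infimum over the $B_j$ proves (\ref{LR1}).

Let $K_j$ be $K$ without the terms $U_{jl}$ that involve $j$. Then $\osc_jB^{K_j}(t)=\osc_jB$, and
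\[
\|B^K(t)-B^{K_j}(t)\|\le\frac C\ep\int_0^tds\sum_lu_{jl}\big(\|B^K(s)\|_j+\|B^K(s)\|_l\big).
\]
Since $G'=C_0(\lambda+u/\lambda)G$, inserting (\ref{LR1}) gives (\ref{LR2}).

For (\ref{LR3}) let $|A|_1=\sum_j\|[x_j,A]\|$ and $|A|_2=\sum_{i,j}\|[x_i,[x_j,A]]\|$. By (\ref{chain}), $|e^{iA}|_1\le|A|_1$ and $|e^{iA}|_2\le|A|_2+|A|_1^2$. Put
\[
S_a(t)=\max_l\big(|x_l^K(t)|_a+\lambda^{-1}|p_l^K(t)|_a\big),\qquad a=1,2 .
\]
The Heisenberg equations and the Leibniz rule yield
\[
S_1(t)\le C\ep+C\lambda\int_0^tS_1,\qquad S_2(t)\le C\int_0^t(\lambda S_2+\lambda^2S_1^2).
\]
So $S_1\le C\ep e^{C\lambda t}$ and $S_2\le C\ep^2\lambda e^{C\lambda t}$. By (\ref{hq}), $|B^K(t)|_2\le C\la q\ra^3(\lambda S_2+\lambda^2S_1^2)$, which is (\ref{LR3}).

For Lemma \ref{speed} let $\mathbf e$ be a coordinate vector. Conjugation with $e^{i\zeta\mathbf e\cdot x_j/\ep}$ adds $h(p_j+\zeta\mathbf e)-h(p_j)$ to $\mathsf H$. This operator is analytic in $\zeta$ and has norm at most $2$ for $|\zeta|\le\frac12$. Continuing the Dyson series to $\zeta=\pm i/2$ shows that the propagator has norm at most $e^{2|t|/\ep}$ in the space with weight $e^{\pm\mathbf e\cdot x_j/2\ep}$. Summing over the six weights gives the first claim. The second follows in the same way, because $|h_q(p+\zeta\mathbf e)|\le C|q|$.\qed

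\section{Effective dynamics for the massless Nelson model}

Let $a(f)$ and $a^*(f)$ be the annihilation and creation operators and $\Omega$ the Fock vacuum. Put $\Phi(f)=(a(f)+a^*(f))/\sqrt2$ and $\Pi(f)=\Phi(if)$. With the unitary Fourier transform, let $\sigma(x,k)=\sum_j\hat\rho_j(k)e^{ik\cdot x_j}$, so that $E(x)=-\frac12\int dk\,|\sigma|^2/|k|^2$.

As in \cite{T02} we treat two versions of the model. In the standard one, $v(x,k)=|k|^{-3/2}\sigma(x,k)$ and the total charge is assumed to vanish. In the infrared-renormalized one \cite{Arai}, $v(x,k)=|k|^{-3/2}(\sigma(x,k)-\sigma(0,k))$ and the total charge is arbitrary. In both cases let $W(x)=e^{i\Pi(v(x))}$. Then $Wa(k)W^*=a(k)+v(k)/\sqrt2$, and
\[
H=\sum_jh(p_j)+H_0(x),\qquad H_0(x)=W(x)\Hf W(x)^*+E(x)=\Hf+\Phi(|k|v(x))+V_{\rm IR}(x).
\]
The last equality defines $V_{\rm IR}$. It vanishes in the standard model and is otherwise a sum of bounded one-body potentials. The ground state is $\Omega(x)=W(x)\Omega$. The operator $H$ is self-adjoint on $H^1(\R^{3N};\mathcal F)\cap D(\Hf)$ by the Kato-Rellich theorem.

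Fix $n\ge1$, $T\ge1$ and a set $\mathfrak R$ of real, spherically symmetric functions that are supported in $|z|\le n$ and bounded in every $C^m$. Unless stated otherwise, constants depend only on these data.

\begin{conD}
All $\rho_j$ belong to $\mathfrak R$, and there are points $x^0_1,\dots,x_N^0\in\R^3$ such that
\begin{enumerate}
\item[(i)] every unit ball contains at most $n$ of them, counted with multiplicity;
\item[(ii)] the electrostatic field of the charge distribution $\sum_j\rho_j(\cdot-x_j^0)$ is bounded by $n$;
\item[(iii)] $\psi_0$ is normalized and supported in $\{x:|x_j-x_j^0|\le n\text{ for all }j\}$.
\end{enumerate}
\end{conD}

Condition (ii) expresses local neutrality. It holds, for instance, if opposite charges share their reference points. Nothing is assumed about the momenta or the entanglement of $\psi_0$. We speak of the \emph{neutral case} if $\int\rho_j=0$ for every $j$.

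\begin{thm}\label{main}
Assume {\bf D}. For all $N$ and $|t|\le T$,
\[
d_N(\Psi_t,\Pe_t)\le C\ep N^{2/3}e^{C\sqrt{\ln N}},\qquad\|\Psi_t-\Pe_t\|\le C\ep\big(N^{5/3}+N\sqrt{\ln(1/\ep)}\big).
\]
In the neutral case, $d_N(\Psi_t,\Pe_t)\le C\ep$ and $\|\Psi_t-\Pe_t\|\le C\ep N$.
\end{thm}

\begin{thm}\label{lower}
Let $\rho\in C_c^\infty(\R^3)$ be real and spherically symmetric with $\int\rho\ne0$. There are $c>0$, $n$ and $L_0$ with the following property. For $N=2L^3$, $L\ge L_0$ and $\ep\le N^{-2/3}\ln N$ there exist data satisfying {\bf D}, with $\rho_j=\pm\rho$, and a time $t\in(0,1]$ such that
\[
d_N(\Psi_t,\Pe_t)\ge c\,\ep N^{2/3}/\ln N .
\]
The discrepancy is already visible in the one-particle position distributions.
\end{thm}

The state in Theorem \ref{lower} carries a macroscopic current. The next condition excludes this.

\begin{conS}
$N$ is even, $\rho_{2i}=-\rho_{2i-1}$ and $x^0_{2i}=x^0_{2i-1}$. Let $\mathcal C$ be the unitary that exchanges the two particles in all these pairs. Then $\|X\psi_0\|^2\le nN$ for every bounded $X$ with $\mathcal CX\mathcal C=-X$ and $\max_j\osc_jX\le1$.
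\end{conS}

\begin{thm}\label{plasma}
Assume {\bf D} and {\bf S}. For all $N$ and $|t|\le T$,
\[
d_N(\Psi_t,\Pe_t)\le C\ep^{1/2}e^{C\sqrt{\ln(1/\ep)}} .
\]
\end{thm}

\begin{rem}
Every product of symmetric pair wave functions satisfies {\bf S} with $n\geq 8$. Let $P_i$ project onto the wave function of pair $i$. Then $\|(1-P_i)X\psi_0\|\le4$, and $\la\psi_0,X\psi_0\ra=0$ by symmetry. Hence $\|X\psi_0\|^2\le\sum_i\|(1-P_i)X\psi_0\|^2\le8N$, as in the Efron-Stein inequality.\er
\end{rem}

\begin{rem}
For fixed $N$, conditions (i) and (ii) hold for every $x^0$, with $n$ depending on $N$. Divide $\R^{3N}$ into unit cubes. The blocks of the operator $\psi_0\mapsto\Psi_t-\Pe_t$ between two cubes are bounded by Theorem \ref{main}, and by Lemma \ref{speed} they are exponentially small for distant cubes. Schur's test gives (\ref{old}) for all $\psi_0$ and $|t|\le1$. The factor $1+|t|$ follows because the norm of this operator is subadditive in $t$.\er
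\end{rem}

\subsection{Expansion in local modes}

By density we may take $\psi_0$ smooth. We call a quantity \emph{negligible} if it is $\Or(\ep^m)$ for every $m$, uniformly in $N$, and we abbreviate $\omega=|k|/\ep$.

Let $R=40(n+T)$, and let $\chi:\R^3\to\R^3$ be smooth and $4R$-periodic in each coordinate, with $\chi(\xi)=\xi$ for $|\xi|_\infty\le R+1$. Put
\[
\xi_j=x_j-x_j^0,\qquad y_j=x_j^0+\chi(\xi_j).
\]
The truncated configuration $y$ has bounded density for \emph{every} $x$.

We use the real Fourier basis $e_q(\xi)=\cos q\cdot\xi+\sin q\cdot\xi$, with $q$ in the dual lattice, and two kinds of indices $\iota$.
\begin{itemize}
\item An \emph{inner} index is $\iota=q$, and we set $r=0$. Here $\gamma_\iota(k)$ is the $q$-th Fourier coefficient of $e^{ik\cdot\chi(\xi)}-1$.
\item An \emph{outer} index is $\iota=(r,q)$ with $r\in\mathbb Z^3$, $|r|_\infty>R$. Here $e_\iota$ is $e_q$ times the indicator function of the unit cube centered at $r$, and $\gamma_\iota(k)$ is the $q$-th Fourier coefficient of $e^{ik\cdot(r+\chi(\xi-r))}-e^{ik\cdot\chi(\xi)}$.
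\end{itemize}
With $e_{j\iota}=e_\iota(\xi_j)$ and $g_{j\iota}(k)=|k|^{-3/2}\hat\rho_j(k)e^{ik\cdot x_j^0}\gamma_\iota(k)$ we have
\[
v(y)-v(x^0)=\sum_{j,q}g_{jq}e_{jq},\qquad v^{\rm out}:=v(x)-v(y)=\sum_{j,\ \iota\text{ outer}}g_{j\iota}e_{j\iota}.
\]
For every $m$, $|\gamma_\iota(k)|\le C_m\la r\ra|k|\la k\ra^m\la q\ra^{-m}$. We write $c_\iota$ for numbers, changing from line to line, that are bounded by $C_m\la r\ra^4\la q\ra^{-m}$ for every $m$. Like $v$, all $g_{j\iota}$ satisfy $g(-k)=\overline{g(k)}$. Their inner products are therefore real, and the operators $\Pi(g_{j\iota})$ and $\Pi(v(x))$ commute.

For a self-adjoint $A$ let $\|A\|_4=\|A^2\Psi\|^{1/2}$, where $\Psi$ is the state under consideration. For all evolutions that occur below and $|t|\le T$, Lemma \ref{speed} gives
\begin{equation}\label{small}
\|e_{j\iota}\|_4\le Ce^{-|r|_\infty/8\ep}.
\end{equation}

\begin{lem}\label{bessel}
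Let $Y_j$ and $Y(k)$ be vectors in a Hilbert space.
\begin{enumerate}
\item[(a)] If $|z_j-x_j^0-w|\le C$ for a common $w\in\R^3$, then
\[
\int dk\,\la k\ra^{2m}\Big\|\sum_j\hat\rho_je^{ik\cdot z_j}Y_j\Big\|^2\le C_m\sum_j\|Y_j\|^2 .
\]
In the neutral case a factor $|k|^{-4}$ may be inserted in the integral.
\item[(b)] $\sum_j\|\int dk\,\bar g_{j\iota}Y\|^2\le c_\iota^2\int dk\,|k|^{-1}\|Y\|^2$.
\item[(c)] For $\mu(k)=\cos(b|k|)$ or $|k|\sin(b|k|)$, the matrix $(\int dk\,|k|\mu\,\bar g_{j\iota}g_{l\iota'})_{j,l}$ has norm at most $\la b\ra^3c_\iota c_{\iota'}$ on $\ell^4$. Moreover $|\int dk\,|k|^{-1/2}\overline{\sigma(x^0)}g_{j\iota}|\le c_\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Plancherel's theorem, since the supports of the $\rho_j(\cdot-z_j)$ have bounded overlap. In the neutral case, Newton's theorem shows that $\Delta^{-1}\rho_j$ is also supported in $|z|\le n$. Part (b) follows from the dual of (a).

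For (c) write differences of exponentials as line integrals. This gives $|k|^{3/2}g_{j\iota}=ik\cdot\int dz\,e^{ik\cdot z}P_{j\iota}(z)$ with vector fields $P_{j\iota}$ supported within distance $C\la r\ra$ of $x_j^0$ and satisfying $\|\la k\ra\hat P_{j\iota}\|_{L^1}\le C_m\la r\ra\la q\ra^{-m}$. By finite propagation speed for the wave equation, the multiplier $\mu$ enlarges the support by at most $|b|$.

If functions $P_j$ are bounded by $1$ and supported within distance $b'\ge1$ of $x_j^0$, then $(t_j)\mapsto\sum_jt_jP_j$ has norm at most $Cb'^3$ from $\ell^p$ to $L^p$, by interpolation between $p=1$ and $p=\infty$. Our matrix is the product of such a map for $p=4$, the multiplier $k\otimes k/|k|^2$, and the adjoint of such a map for $p=4/3$. The multiplier is bounded on $L^4$ \cite[Chapter II]{Stein}. The last integral pairs $P_{j\iota}$ with the field in {\bf D}(ii).
\end{proof}

Call a function $S(k)\ge0$ \emph{admissible} if for every $m$
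\[
\la k\ra^mS\le C_mN,\qquad\int dk\,\la k\ra^mS^2\le C_mN,
\]
and if in the neutral case the second bound also holds with the weight $|k|^{-4}$. The letter $S$ denotes admissible functions, changing from line to line. By Lemma \ref{bessel}(a),
\begin{equation}\label{adm}
\Big\|\sum_{j,q}g_{jq}(k)Y_{jq}\Big\|\le|k|^{-1/2}S(k)\qquad\text{if}\qquad\sum_j\|Y_{jq}\|^2\le C\la q\ra^4N .
\end{equation}
Likewise, by (\ref{small}), $\|v^{\rm out}(k)\Psi_t\|$ is at most $|k|^{-1/2}S(k)$ times a negligible factor.

We now dress the truncated configuration and put $\tP_t=W(y)^*\Psi_t$, so that $\tP_0=\psi_0\otimes\Omega$. The unitary $W(y)$ preserves $D(H)$, and
\[
W(y)=W(x^0)\prod_je^{i\Theta_j},\qquad\Theta_j=\sum_q\Pi(g_{jq})e_{jq}.
\]
With $K=\sum_jh(p_j)+E(y)$ one finds
\begin{equation}\label{dressed}
\tilde H:=W(y)^*HW(y)=K+\Hf+\sum_jI_j+F,\qquad\He=K+F',
\end{equation}
where $I_j=e^{-i\Theta_j}h(p_j)e^{i\Theta_j}-h(p_j)$ and
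\[
F=\Phi(|k|v^{\rm out})-\int dk\,\frac{\overline{\sigma(y)}\,v^{\rm out}}{|k|^{1/2}},\qquad
F'=-\int dk\,\frac{\overline{\sigma(y)}\,v^{\rm out}}{|k|^{1/2}}-\frac12\int dk\,|k||v^{\rm out}|^2 .
\]
Insert $\sigma(y)=\sigma(x^0)+|k|^{3/2}\sum g_{jq}e_{jq}$. Then $F$ and $F'$ are combinations of sums
\begin{equation}\label{outer}
\sum e_{j\iota}A_{j\iota}\qquad\text{and}\qquad\sum\mathsf T_{j\iota,l\iota'}\,e_{j\iota}e_{l\iota'},\qquad\iota\text{ outer}.
\end{equation}
Here $A_{j\iota}$ is $\Phi(|k|g_{j\iota})$ or a number bounded by $c_\iota$, and $\mathsf T$ is the matrix of Lemma \ref{bessel}(c) with $\mu=1$.

Finally let $J_{jq}=\frac i\ep[h(p_j),e_{jq}]$. By (\ref{hq}) this is a combination of the two operators $e^{\pm iq\cdot\xi_j}h_{\pm q}(p_j)$.

\subsection{Estimates on the field and on the interaction}

\begin{prop}\label{field}
Assume {\bf D}. For $|t|\le T$,
\[
\|a(k)\tP_t\|\le\frac{\ep\,S(k)}{|k|^{1/2}(\ep+|k|)} .
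\]
\end{prop}

\begin{proof}
Let $b(k)=W(y)a(k)W(y)^*=a(k)+v(y,k)/\sqrt2$. Its Heisenberg equation integrates to
\begin{equation}\label{pull}
b(k)^H(t)=e^{-i\omega t}b(k)+\frac1{\sqrt2}\int_0^tds\,e^{-i\omega(t-s)}\Big(\sum_{j,q}g_{jq}(k)J_{jq}-i\omega v^{\rm out}(k)\Big)^H(s),
\end{equation}
and $b(k)\Psi_0=0$. Let $\eta_j$ be a smooth function of $\xi_j$ that equals $1$ for $|\xi_j|_\infty\le R$ and vanishes for $|\xi_j|_\infty\ge R+1$. Put $f(k,s)=\sum g_{jq}(k)(J_{jq}\eta_j)^H(s)\Psi_0$. Since $\|(1-\eta_j)\Psi_s\|$ is negligible,
\[
\sqrt2\,b(k)^H(t)\Psi_0=\int_0^tds\,e^{-i\omega(t-s)}f(k,s)+\Or(\ep^2|k|^{-1/2}S).
\]
By (\ref{adm}), $\|f\|\le|k|^{-1/2}S$. This gives the preliminary bound
\begin{equation}\label{energy}
\int dk\,|k|\,\|b(k)\Psi_t\|^2\le CN .
\end{equation}
Integration by parts turns the right hand side of the previous formula into
\begin{equation}\label{parts}
\frac{1-e^{-i\omega t}}{i\omega}f(k,0)+\int_0^tds\,\frac{1-e^{-i\omega(t-s)}}{i\omega}\,\partial_sf(k,s)+\Or(\ep^2|k|^{-1/2}S).
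\end{equation}
Both fractions are bounded by $C\ep/(\ep+|k|)$. It remains to show $\|\partial_sf\|\le|k|^{-1/2}S$, which by (\ref{adm}) follows from
\begin{equation}\label{acc}
\sum_j\|\ep^{-1}[H,J_{jq}\eta_j]\Psi_s\|^2\le C\la q\ra^4N .
\end{equation}

The kinetic energy contributes an operator of norm at most $C\la q\ra^2$ for each $j$. Conjugation with $e^{iz\cdot p_j}$ shifts $x_j$ by $\ep z$, and $x_j=y_j$ on the support of $\eta_j$. So (\ref{hq}) gives
\[
\ep^{-1}\|[H_0,J_{jq}]\eta_j\Psi_s\|\le C|q|\int\nu(dz)\,|z|^2\int_0^1d\theta\,\|D_j(\theta\ep z)\Psi_s\|,
\]
where $D_j(w)$ is $\nabla_jH_0$ evaluated at $x_j=y_j+w$. With $\varphi_j=ik|k|^{-1/2}\hat\rho_je^{ik\cdot(y_j+w)}$, in both versions of the model
\[
D_j(w)=W(y)\Phi(\varphi_j)W(y)^*-\int dk\,\bar\varphi_j\big(v(y)-v(x^0)\big)-\int dk\,\bar\varphi_j|k|^{-3/2}\sigma(x^0).
\]
The last term is bounded by {\bf D}(ii). At fixed $x$, the dual of Lemma \ref{bessel}(a) gives $\sum_j\|\int\bar\varphi_jY\|^2\le C\int|k|\|Y\|^2$. We apply this to $Y=b(k)\Psi_s$, using (\ref{energy}), and to $Y=v(y)-v(x^0)$, using (\ref{adm}). Together with $\|\Phi(\varphi)\Psi\|\le\sqrt2\|a(\varphi)\Psi\|+\|\varphi\|$ this yields $\sum_j\|D_j(w)\Psi_s\|^2\le CN$ uniformly in $w$. Hence (\ref{acc}) holds.
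\end{proof}

We realize the commuting operators $\Pi(g_{jq})$ as multiplication operators. At fixed values of these variables, $\Theta_j$ is a smooth function of $x_j$. Put
\[
I_j=\ep\sum_q\Pi(g_{jq})J_{jq}+Q_j,\qquad M_j=\sum_q\la q\ra^2|\Pi(g_{jq})|,\qquad\beta(M)=\min(M,\ep M^2).
\]
In the next two lemmas $\Pi(g_{jq})=Z_{jq}+Z_{jq}^*$ is any decomposition in which $Z_{jq}$ is linear in $a$ and $a^*$.

\begin{lem}\label{inter}
Let $B$ be a bounded operator on $L^2(\R^{3N})$. Then $\|[J_{jq},B]\|\le C\lambda\la q\ra^2\|B\|_j$. At fixed values of the field, $\|Q_j\|\le C\ep^2M_j^2$ and
\begin{equation}\label{Q}
\|[Q_j,B]\|\le C\ep\,\beta(M_j)\big(\lambda+\ln(1+\ep M_j)\big)\|B\|_j\le C\lambda\ep^2M_j^2\|B\|_j .
\end{equation}
If $B=B^*$, then for $\tP=\tP_s$, $|s|\le T$,
\begin{equation}\label{duh}
\frac i\ep\Big\la\tP,\Big[\sum_jI_j,B\Big]\tP\Big\ra=2\,{\rm Re}\sum_{j,q}\la i[J_{jq},B]\tP,Z_{jq}\tP\ra+\Or\Big(\lambda\ep\sum_j\|B\|_j\|M_j\tP\|^2\Big).
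\end{equation}
Moreover, $\la\tP_s,[F,B]\tP_s\ra$ and $\la\psi_s,[F',B]\psi_s\ra$ are bounded by $N\max_j\osc_jB$ times a negligible factor.
\end{lem}

\begin{proof}
The first claim follows from (\ref{basic}). With $\vartheta_z=\Theta_j(x_j+\ep z)-\Theta_j(x_j)$, formula (\ref{levy}) gives
\[
Q_j=-\int\nu(dz)\,(e^{i\vartheta_z}-1-i\vartheta_z)\,e^{iz\cdot p_j}.
\]
Here $\|\vartheta_z\|\le C\ep|z|M_j$ and $\|[\vartheta_z,B]\|\le C\ep|z|M_j\|B\|_j$. This proves the bound on $\|Q_j\|$. By (\ref{chain}) and (\ref{basic}),
\[
\|[Q_j,B]\|\le C\|B\|_j\int\nu(dz)\,\ep|z|M_j\min(1,\ep|z|M_j)\,(1+\lambda|z|).
\]
Evaluating the integral gives (\ref{Q}). Since $Z_{jq}$ commutes with the particle operator $[J_{jq},B]$, (\ref{duh}) follows.

In a commutator with $e_{j\iota}$ we may replace $B$ by an operator of norm $\osc_jB$. The first sum in (\ref{outer}) thus contributes at most $2\sum\osc_jB\,\|e_{j\iota}\tP\|\|A_{j\iota}\tP\|$. By Lemma \ref{bessel}(b) and (\ref{energy}), $\sum_j\|A_{j\iota}\tP\|^2\le c_\iota^2N$.

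For the second sum use $[ee',B]=[e,B]e'+e[e',B]$, and sum first over the particle index of the factor outside the commutator. Call the resulting function of the positions $A$. H\"older's inequality gives $|\la[B,e_{j\iota}]\tP,A\tP\ra|\le2\osc_jB\,\|e_{j\iota}\|_4\|A\|_4$. By Lemma \ref{bessel}(c), applied at each $x$, the total is at most
\[
N\max_j\osc_jB\,\sum_{\iota,\iota'}c_\iota c_{\iota'}\max_j\|e_{j\iota}\|_4\max_l\|e_{l\iota'}\|_4 .
\]
In both cases $\iota$ is outer, so (\ref{small}) concludes the proof. The argument for $F'$ is the same.
\end{proof}

The next lemma removes the dressing from the observable. It uses the interpolation by rotation known from proofs of Gaussian concentration.

\begin{lem}\label{undress}
If $B=B^*$ and $\max_j\osc_jB\le1$, there is an operator $\bar B$ on $L^2(\R^{3N})$ with the same properties such that
\[
|\la\Psi_t,B\Psi_t\ra-\la\tP_t,\bar B\tP_t\ra|\le C\sum_{j,q}\big(\|Z_{jq}\tP_t\|+\|Z_{jq}\Omega\|\big),
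\]
and $N^{-1}|\la\Pe_t,B\Pe_t\ra-\la\psi_t,\bar B\psi_t\ra|$ is negligible.
\end{lem}

\begin{proof}
Let $B(\Theta)=e^{-i\sum\Theta_j}Be^{i\sum\Theta_j}$, and let $\bar B$ be its vacuum expectation. Conjugation by one-particle unitaries preserves $\osc_j$, so $\osc_j\bar B\le1$.

Add a second, primed copy of the field in its vacuum, and put $\Theta^\theta=\cos\theta\,\Theta+\sin\theta\,\Theta'$. The expectation of $B(\Theta^\theta)$ in $\tP_t\otimes\Omega$ equals $\la\Psi_t,B\Psi_t\ra$ at $\theta=0$ and $\la\tP_t,\bar B\tP_t\ra$ at $\theta=\pi/2$. Its derivative is the expectation of
\[
\sum_{j,q}(\dot Z_{jq}+\dot Z_{jq}^*)\,i[B(\Theta^\theta),e_{jq}],\qquad\dot Z=-\sin\theta\,Z+\cos\theta\,Z'.
\]
The operators $\dot Z$ belong to the modes orthogonal to those of $\Theta^\theta$. They therefore commute with the bounded commutators and can be moved onto the state. This proves the first claim.

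For the second claim, $W(x)W(y)^*$ is a product of commuting unitaries. The $j$-th one acts only on particle $j$ and the field, and equals $1$ where $x_j=y_j$. Removing it changes the expectation of $B$ by at most $4\|1(x_j\ne y_j)\psi_t\|$, which is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first check Assumption {\bf U} for $K$. Up to a constant, $E(y)=\sum_{j\le l}U_{jl}$ with
\[
U_{jl}=V_{jl}(y_j-y_l)-V_{jl}(y_j-x_l^0)-V_{jl}(x_j^0-y_l)+V_{jl}(x_j^0-x_l^0)\qquad(j<l),
\]
\[
U_{jj}=\sum_{l\ne j}\big(V_{jl}(y_j-x_l^0)-V_{jl}(x_j^0-x_l^0)\big).
\]
By {\bf D}(ii), $u_{jj}\le C$. Since $U_{jl}$ is a second difference, $u_{jl}\le C\la x_j^0-x_l^0\ra^{-3}$. In the neutral case $V_{jl}$ has compact support. We may thus take
\[
\lambda^2=C\ln(N+1),\quad\Lambda=N^{2/3}\ \text{ in general},\qquad\lambda=C,\quad\Lambda=1\ \text{ in the neutral case}.
\]
We write $\Gamma$ for any quantity of the form $Ce^{C\lambda}$.

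Choose $Z_{jq}=-ia(g_{jq})/\sqrt2$. We claim that
\begin{equation}\label{alpha}
\sum_j\|Z_{jq}\tP_t\|^2\le c_q^2\,\ep^2\Lambda^2N .
\end{equation}
By Lemma \ref{bessel}(b) and Proposition \ref{field}, the left hand side is at most $c_q^2\ep^2\int|k|^{-4}S^2$. This settles the neutral case. In general we use this bound only for the modes $|k|>N^{-1/3}$, where it gives $c_q^2\ep^2N^{4/3}N$. The other modes contribute at most $c_q\ep N\int_{|k|\le N^{-1/3}}dk\,|k|^{-2}\le c_q\ep N^{2/3}$ to each $\|Z_{jq}\tP_t\|$. This proves (\ref{alpha}). It also follows that
\begin{equation}\label{M2}
\sum_j\|M_j\tP_t\|^2\le CN(1+\ep^2\Lambda^2).
\end{equation}

We may assume $\ep\Lambda\le1$, since otherwise both claims are trivial. Let $\bar B$ be as in Lemma \ref{undress}. By Theorem \ref{LRthm}, $\|\bar B^K(\tau)\|_j\le\Gamma$ and $\osc_j\bar B^K(\tau)\le\Gamma/\ep$ for $|\tau|\le T$. By (\ref{dressed}),
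\begin{equation}\label{Duhamel}
\frac d{ds}\la\tP_s,\bar B^K(t-s)\tP_s\ra=\frac i\ep\Big\la\tP_s,\Big[\sum_jI_j+F,\bar B^K(t-s)\Big]\tP_s\Big\ra .
\end{equation}
Lemma \ref{inter}, (\ref{alpha}) and (\ref{M2}) bound this by $\Gamma\ep\Lambda N$. The corresponding derivative for $\psi_s$ involves only $F'$ and is $\Or(\Gamma\ep N)$. The two expectations agree at $s=0$. With Lemma \ref{undress} we obtain $d_N\le\Gamma\ep\Lambda$.

For the norm estimates we may assume $N\le1/\ep$. Let $P_0$ project onto the vacuum. By (\ref{small}), the vectors $P_0F\tP_s$, $F'\psi_s$ and $\Pe_s-W(y)(\psi_s\otimes\Omega)$ have negligible norm. Furthermore
\[
\|P_0I_j\tP_s\|\le C\ep\sum_q\la q\ra\|Z_{jq}\tP_s\|+C\ep^2\|M_j^2\Omega\|,\qquad\|M_j^2\Omega\|\le C .
\]
Duhamel's formula and (\ref{alpha}) give $\|P_0\tP_t-\psi_t\otimes\Omega\|\le C\ep\Lambda N$. Finally,
\[
\|(1-P_0)\tP_t\|^2\le\int dk\,\|a(k)\tP_t\|^2\le\ep^2\int dk\,\frac{S^2}{|k|(\ep+|k|)^2}.
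\]
This is at most $C\ep^2N^2\ln(1/\ep)$, as one sees by splitting at $|k|=1$, and at most $C\ep^2N$ in the neutral case.\qed

\subsection{Proof of Theorem \ref{lower}}

Place two particles with $\rho_j=\varsigma_j\rho$, $\varsigma_j=\pm1$, at each point of $\{1,\dots,L\}^3$, one of each sign. Then $\sigma(x^0)=0$. We keep $K$, $\lambda$, $\Lambda=N^{2/3}$ and $Z_{jq}$ from the previous proof, with $\lambda^2\ge\ln N$ and $T=1$. Let $\delta>0$ be small and put $t=\delta/\lambda^2$. The constants $C$ and $c$ below do not depend on $\delta$, while $L_0$ does. Note that $t\ep\Lambda\le\delta$ and $N\le\ep^{-2}$.

Let $\mathbf e$ be the first coordinate vector, and let $\varphi_0$ be smooth, normalized and supported in the unit ball. Put
\[
\varphi=\prod_j(\delta/\ep)^{3/2}\,e^{i\varsigma_j\mathbf e\cdot\xi_j/\ep}\,\varphi_0(\delta\xi_j/\ep).
\]
Let $\psi_0$ be $e^{iKt/\ep}\varphi$, smoothly cut off to $|\xi_j|\le n$ and normalized. For $n$ large, Lemma \ref{speed} shows that $\psi_s=e^{iK(t-s)/\ep}\varphi$ up to a negligible error. In the state $e^{iK\tau/\ep}\varphi$, $0\le\tau\le t$, both $\xi_j$ and $p_j-\varsigma_j\mathbf e$ have root mean square at most $C\delta$, because $\|\nabla_jU\|\le C\lambda^2$. The observable is
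\[
B=\delta^{-2}\sum_j\varsigma_j\sin(\delta^2\mathbf e\cdot\xi_j/\ep),\qquad i[p_j,B]=\varsigma_j\mathbf e\,C_j,\quad C_j=\cos(\delta^2\mathbf e\cdot\xi_j/\ep).
\]
It commutes with the dressing, and $\osc_jB\le\delta^{-2}$, $\|B\|_j\le1/\lambda$. Iterating (\ref{heis}) gives, for $\tau\le t$,
\begin{equation}\label{short}
\|[x_j,B^K(\tau)]\|\le C\delta,\qquad\|i[p_j,B^K(\tau)]-\varsigma_j\mathbf e\,C_j^K(\tau)\|\le C\delta .
\end{equation}

Fix $s\le t$. We write $X_j\simeq\varkappa_j$ if $\sum_j\|(X_j-\varkappa_j)\tP_s\|^2\le C\delta^2N$. Then
\begin{equation}\label{conc}
C_j^K(t-s)\simeq1,\qquad\min(1,|\xi_j|)\simeq0,\qquad\min(1,|p_j-\varsigma_j\mathbf e|)\simeq0 .
\end{equation}
To see this, consider the sums over $j$ of $((1-C_j)^2)^K(t-s)$, of $1-e^{-|\xi_j|^2}$ and of $1-e^{-|p_j-\varsigma_j\mathbf e|^2}$. Their expectations in $\psi_s$ are at most $C\delta^2N$, and their seminorms $\|\cdot\|_j$ are at most $C\delta^2/\lambda$. By (\ref{Duhamel}) and Lemma \ref{inter}, their expectations in $\tP_s$ differ from those in $\psi_s$ by at most $Ct\ep\Lambda\delta^2N$, up to a negligible term. This proves (\ref{conc}).

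Expand $i[J_{jq},B^K(t-s)]$ by (\ref{hq}) and (\ref{chain}). By (\ref{short}) and (\ref{conc}), each bounded factor in the expansion can be replaced by a number. Since $\nabla e_q(0)=q$, and since the Hessian of $h$ at $\pm\mathbf e$ maps $\mathbf e$ to $2^{-3/2}\mathbf e$, we get
\[
\la q\ra^{-2}\,i[J_{jq},B^K(t-s)]\simeq\la q\ra^{-2}\,2^{-3/2}\varsigma_j\,q\cdot\mathbf e .
\]
Define
\[
\mathsf g=\sum_{j,q}\varsigma_j(q\cdot\mathbf e)\,g_{jq}=i(k\cdot\mathbf e)|k|^{-3/2}\hat\rho\sum_je^{ik\cdot x_j^0}.
\]
Then Lemma \ref{inter}, (\ref{alpha}) and (\ref{M2}) give, for $L$ large,
\[
\frac d{ds}\la\tP_s,B^K(t-s)\tP_s\ra=2^{-3/2}\la\tP_s,\Pi(\mathsf g)\tP_s\ra+\Or(\delta\ep\Lambda N).
\]

We compute the expectation of the field from (\ref{parts}). The vacuum expectation of $W(y)^*J_{jq}W(y)$ differs from $J_{jq}$ by $\Or(\ep|q|)$, and $\nabla h(\varsigma_j\mathbf e)=\varsigma_j\mathbf e/\sqrt2$. Hence
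\[
\la\Psi_0,J_{jq}\Psi_0\ra=\varsigma_j\,q\cdot\mathbf e/\sqrt2+\Or(\delta\la q\ra^2).
\]
Using (\ref{adm}) and $s\le\delta$, we obtain
\[
\sqrt2\,\la\tP_s,a(k)\tP_s\ra=\frac{1-e^{-i\omega s}}{i\omega}\,\frac{\mathsf g}{\sqrt2}+\Or(\delta\ep|k|^{-3/2}S).
\]
Now $|\mathsf g|\le|k|^{-1/2}S$, and $\int|k|^{-2}S^2\le C\Lambda N$ by splitting at $|k|=N^{-1/3}$. Since $\la\Pi(\mathsf g)\ra=\sqrt2\,{\rm Im}\la a(\mathsf g)\ra$, it follows that
\[
\la\Psi_t,B\Psi_t\ra-\la\Pe_t,B\Pe_t\ra=-\frac\ep4\int dk\,\frac{|\mathsf g|^2}{|k|}\int_0^tds\,(1-\cos\omega s)+\Or(\delta t\ep\Lambda N).
\]

The integrand is nonnegative, so we may restrict it to the shell $\frac1{4L}\le|k|\le\frac1{2L}$. There $|\sum_je^{ik\cdot x_j^0}|\ge N/2$, and for large $L$ also $|\hat\rho|\ge c$ and $\omega t\ge2$. The first term therefore has modulus at least $ct\ep N^2/L\ge ct\ep\Lambda N$. Fix $\delta$ so small that the error is at most half of this. Testing $d_N$ with $\delta^2B$ gives $d_N\ge c\delta^3\ep\Lambda/\lambda^2$.\qed

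\subsection{Proof of Theorem \ref{plasma}}

Now $v(x^0)=0$, and the two versions of the model coincide. We treat the long-range part of the Coulomb interaction as a further perturbation and control it, together with the field, by a Gronwall argument.

\medskip\noindent\emph{Step 1: A screened reference dynamics.}
Let $E'$ be defined like $E$, with $|k|^{-2}$ replaced by $(|k|^2+\ep^2)^{-1}$. Then
\[
E(y)=E'(y)+\frac\ep2\sum_{j,q}e_{jq}\mathcal E_{jq},\qquad
\mathcal E_{jq}=-\int dk\,\frac{\omega}{1+\omega^2}\,\bar g_{jq}\,v(y)=\sum_{l,q'}\mathsf T'_{jq,lq'}e_{lq'},
\]
where $\mathsf T'$ is real and symmetric, and $|\mathsf T'_{jq,lq'}|\le\ep c_qc_{q'}$. The pair potentials of $K'=\sum_jh(p_j)+E'(y)$ are smeared Yukawa potentials. Decomposing them as before, we get $u_{jl}\le C\la x_j^0-x_l^0\ra^{-3}e^{-\ep|x_j^0-x_l^0|/2}$. Hence
\[
\sum_lu_{jl}\,e^{\ep|x_j^0-x_l^0|/4}\le\lambda^2:=C\ln(1/\ep),\qquad G_{jl}(\tau)\le\Gamma e^{-\ep|x_j^0-x_l^0|/4}\quad(|\tau|\le T),
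\]
where again $\Gamma=Ce^{C\lambda}$. For $X=J_{lq}^{K'}(\tau)$, Theorem \ref{LRthm} gives
\begin{equation}\label{X}
\|X\|_j\le C\ep\la q\ra^2G_{jl}(\tau),\qquad\osc_jX\le C\lambda\la q\ra^2G_{jl}(\tau).
\end{equation}

Let $g^>$ and $g^<$ be the restrictions of $g$ to $|k|>\ep$ and $|k|\le\ep$. Then $\|g^<_{jq}\|\le\ep c_q$. We choose $Z_{jq}=-ia(g_{jq}^>)/\sqrt2+\frac12\Pi(g_{jq}^<)$ and put
\[
\alpha_j(t)=\sum_q\la q\ra^6\Big(\|a(g_{jq}^>)\tP_t\|+\|\Pi(g_{jq}^<)\tP_t\|+\|\mathcal E_{jq}\tP_t\|\Big),\qquad\mathcal A(t)^2=\frac1N\sum_j\alpha_j(t)^2 .
\]
Our aim is the bound $\mathcal A\le\Gamma\ep^{1/2}$.

\medskip\noindent\emph{Step 2: Large values of the field.}
We first show the crude bound
\begin{equation}\label{L4}
\Big(\frac1N\sum_j\|\Phi(f_j)\|_4^4\Big)^{1/4}\le\ep^{-4}c_\iota\qquad\text{for }f_j=ig_{j\iota}\text{ or }f_j=|k|g_{j\iota},
\end{equation}
in the states $\Psi_t$ and $\tP_t$. Let $A_s=\Phi(e^{i\omega(t-s)}f_j)$. For a bounded smooth function $\zeta$,
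\[
\frac d{ds}\la\Psi_s,\zeta(A_s)\Psi_s\ra=\la\Psi_s,\zeta'(A_s)\varrho_s\Psi_s\ra,\qquad\varrho_s(x)=-\ep^{-1}{\rm Im}\la|k|v(x),e^{i\omega(t-s)}f_j\ra .
\]
The function $\varrho_s$ commutes with $A_s$. Letting $\zeta(A)$ approximate $A^4$ and using H\"older's inequality, we find $\|A_t\|_4\le\|A_0\|_4+\int_0^tds\,\|\varrho_s\|_4$, each norm taken in the state at the respective time.

In $\Psi_0$ and at fixed $x$, the variable $A_0$ is Gaussian with variance at most $c_\iota^2$ and mean $-{\rm Re}\la v(x),e^{i\omega t}f_j\ra$. Expand $v(x)=\sum g_{l\iota'}e_{l\iota'}$. Then $\ep\varrho_s$ and the mean are given by the matrices of Lemma \ref{bessel}(c) with $|b|\le T/\ep$. For the mean with $f_j=ig_{j\iota}$, use $\sin\omega t=\int_0^t\omega\cos\omega\tau\,d\tau$. Together with (\ref{small}) this proves (\ref{L4}) for $\Psi_t$. The dressing leaves $\Pi(g_{j\iota})$ unchanged and shifts $\Phi(|k|g_{j\iota})$ by $\int|k|\bar g_{j\iota}v(y)$, which is again covered by Lemma \ref{bessel}(c).

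Next we claim that
\begin{equation}\label{tail}
\sum_j\big\|\beta(M_j)\big(\lambda+\ln(1+\ep M_j)\big)\tP_t\big\|^2\le C\lambda^4N(\mathcal A+\ep)^2 .
\end{equation}
Where $M_j>\ep^{-20}$, the function of $M_j$ in (\ref{tail}) is at most $C\lambda\ep^{10}M_j^2$, and (\ref{L4}) applies. Elsewhere the logarithm is at most $C\lambda^2$. So it suffices to prove
\begin{equation}\label{betaM}
\|\beta(M_j)\tP_t\|\le C(\alpha_j+\ep).
\end{equation}
Let $P$ project onto the vacuum of a single mode $f$. Then $\|f\|\,\|(1-P)\Psi\|\le\|a(f)\Psi\|$, and therefore
\[
\|\beta(|\Pi(f)|)\Psi\|\le\ep\|\Pi(f)^2P\Psi\|+\|\Pi(f)(1-P)\Psi\|\le C\ep\|f\|^2+C\|a(f)\Psi\| .
\]
Since $M_j\le C\max_q\la q\ra^6|\Pi(g_{jq})|$, we have
\[
\beta(M_j)\le C\sum_q\Big(\beta\big(\la q\ra^6|\Pi(g_{jq}^>)|\big)+\la q\ra^6|\Pi(g_{jq}^<)|\Big).
\]
These two inequalities give (\ref{betaM}).

\medskip\noindent\emph{Step 3: The outer terms.}
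With $X_l=J_{lq}^{K'}(\tau)$ we show that
\begin{equation}\label{outnorm}
\la q\ra^{-4}N^{-1}\sum_l\|[F,X_l]\tP_s\|^2\quad\text{is negligible.}
\end{equation}
Let $\iota$ be outer, and let $A$ be self-adjoint and commute with the positions. Split $A\tP_s$ according to whether $|\xi_j|_\infty\le|r|_\infty/2$. On this set $e_{j\iota}$ vanishes and the second part of Lemma \ref{speed} applies. On its complement we use H\"older's inequality and the first part of that lemma. Together with (\ref{X}) this gives
\[
\|[e_{j\iota},X_l]A\tP_s\|\le C\la q\ra^2\|A\|_4\min\Big(e^{-|r|_\infty/16\ep},\ \Gamma e^{-\ep|x_j^0-x_l^0|/4}\Big).
\]
We bound the minimum by the geometric mean. Its sum over $j$ or over $l$ is then at most $\Gamma\ep^{-3}e^{-|r|_\infty/32\ep}$. With (\ref{L4}) this takes care of the first sum in (\ref{outer}).

For the second sum we use
\begin{equation}\label{order}
[ee',X]=[e,X]e'+[e',X]e+[e,[e',X]] .
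\end{equation}
In the first two terms, sum over the particle index of the right factor and call the result $A$. If the index in the commutator is outer, the estimate above applies, and Lemma \ref{bessel}(c) controls $A$. If it is inner, then $A$ is built from outer indices. Its $\ell^4$ mean is then negligible by (\ref{small}) and Lemma \ref{bessel}(c), and the commutator is summable by (\ref{X}).

The double commutator is symmetric in $e$ and $e'$. Applied to $\tP_s$, it is exponentially small in the larger of $|r|_\infty/\ep$ and $|r'|_\infty/\ep$, by the estimate above with bounded $A$. By (\ref{X}) it also decays exponentially, on the scale $1/\ep$, in the larger of the two distances to $x_l^0$. The geometric mean of these bounds has a negligible sum. This proves (\ref{outnorm}).

\medskip\noindent\emph{Step 4: The field in terms of the current.}
Put $\tilde J_{lq}=e^{-i\Theta_l}J_{lq}e^{i\Theta_l}$, so that $\frac i\ep[\tilde H,v(y)]=\sum g_{lq}\tilde J_{lq}$. Let $\mathcal X_{jq}$ be one of $a(g_{jq}^>)$, $\Pi(g_{jq}^<)$ and $\mathcal E_{jq}$. By (\ref{pull}) and the definition of $\mathcal E_{jq}$,
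\begin{equation}\label{rep}
\mathcal X_{jq}^{\tilde H}(t)\tP_0=\int dk\,\bar g_{jq}\Big(\mu_0\,v(y)+\int_0^tds\,\mu(t-s)\sum_{l,q'}g_{lq'}\tilde J_{lq'}^{\tilde H}(s)\Big)\tP_0+\dots
\end{equation}
The dots stand for the free field and the terms with $v^{\rm out}$. Their root mean square over $j$ is at most $\ep c_q$. In the three cases, respectively,
\[
\mu(\tau)=1_{\omega>1}e^{-i\omega\tau}/\sqrt2,\qquad\mu(\tau)=-1_{\omega\le1}\sin\omega\tau,\qquad\mu(\tau)=\mu_0=-\frac\omega{1+\omega^2},
\]
and $\mu_0=0$ in the first two. For $\tau\le T$ we always have $|\mu(\tau)|\le C\min(1,\omega)$ and $|\mu_0|+|\int_0^\tau\mu|\le C\min(\omega,\omega^{-1})$. We write
\[
\tilde J_{lq}^{\tilde H}(s)\tP_0=J_{lq}^{K'}(s)\tP_0+Y_{lq}(s).
\]

Consider first the contribution of $v(y)$ and $J^{K'}$. The three operators
\[
|k|^{1/2}v(y,k),\qquad X=|k|^{1/2}\sum g_{lq}(k)J_{lq},\qquad\tfrac i\ep[K',X]
\]
are odd under $\mathcal C$. By (\ref{hq}) they satisfy $\osc_j\le C\lambda^2$ and $\|\cdot\|_j\le C\lambda^2\ep$, uniformly in $k$. Since $K'$ commutes with $\mathcal C$, their evolutions under $K'$ are odd as well, and they have $\osc_j\le\Gamma$ by (\ref{LR2}). By {\bf S}, these evolved operators map $\psi_0$ to vectors of norm at most $\Gamma\sqrt N$. We integrate by parts in $s$ in (\ref{rep}) and apply Lemma \ref{bessel}(b). The resulting contribution to $\mathcal A^2$ is at most
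\[
\Gamma\int dk\,|k|^{-2}\min(\omega,\omega^{-1})^2\le\Gamma\ep .
\]

For the contribution of $Y$ we define, for a family of vectors $Y_l$,
\[
\tn Y^2=\int dk\,\frac{\la k\ra^{16}}{|k|^2+\ep^2}\Big\|\sum_l\hat\rho_le^{ik\cdot x_l^0}Y_l\Big\|^2=\sum_{l,l'}\mathsf w_{ll'}\la Y_l,Y_{l'}\ra .
\]
The kernel $\mathsf w$ is a smeared Yukawa potential. Hence
\begin{equation}\label{w}
\sum_{l'}|\mathsf w_{ll'}|\le C\ep^{-2},\qquad\sum_{l'}|\mathsf w_{ll'}|^2\le C\ep^{-1}.
\end{equation}
Since $\min(1,\omega)^2|k|^{-2}\le2(|k|^2+\ep^2)^{-1}$, Lemma \ref{bessel}(b) now gives
\begin{equation}\label{A1}
\mathcal A(t)\le\Gamma\ep^{1/2}+\frac C{\sqrt N}\sum_q\la q\ra^{-7}\int_0^tds\,\tn{Y_{\cdot q}(s)} .
\end{equation}

\medskip\noindent\emph{Step 5: The current in terms of the field.}
By Duhamel's formula,
\[
Y_{lq}(s)=e^{i\tilde Hs/\ep}(\tilde J_{lq}-J_{lq})\tP_s+\frac i\ep\int_0^sds'\,e^{i\tilde Hs'/\ep}\big[\tilde H-K'-\Hf,J_{lq}^{K'}(s-s')\big]\tP_{s'} .
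\]
The unitary prefactors do not affect $\tn\cdot$. We claim that $(\tilde J_{lq}-J_{lq})\tP$ and $\ep^{-1}[\tilde H-K'-\Hf,J_{lq}^{K'}(\tau)]\tP$ both have the form
\begin{equation}\label{form}
\ep\la q\ra^3\Big(\sum_{j,q'}\mathsf D_{l,jq'}\,a^*(g_{jq'}^>)\tP+\Xi_l\Big).
\end{equation}
Here the $\mathsf D_{l,jq'}$ are particle operators, and
\[
\|\mathsf D_{l,jq'}\|\le\la q'\ra^2\mathsf L_{lj},\qquad\sum_l\|\Xi_l\|^2\le\|\mathsf L\|^2N(\mathcal A+\ep)^2 .
\]
The matrix $\mathsf L$ is $C$ times the identity in the first case and $C\lambda^2G(\tau)$ in the second.

In the first case, (\ref{hq}) and the proof of Lemma \ref{inter} give
\[
\tilde J_{lq}-J_{lq}=\sum_{q'}\Pi(g_{lq'})\,i[J_{lq},e_{lq'}]+\Or\big(\ep|q|\beta(M_l)\big),\qquad\|[J_{lq},e_{lq'}]\|\le C\ep|q||q'| .
\]
We split $\Pi(g_{lq'})$ into the creation part of $\Pi(g^>_{lq'})$ and a rest that is controlled by $\alpha_l$, and use (\ref{betaM}).

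In the second case, the part of $I_j$ that is linear in the field is treated in the same way, using Lemma \ref{inter} and (\ref{X}). The terms $Q_j$ are covered by (\ref{Q}), (\ref{X}) and (\ref{tail}), and $F$ by (\ref{outnorm}). For the long-range interaction, (\ref{order}) gives
\[
\ep^{-1}[E(y)-E'(y),X]=\sum_{j,q'}[e_{jq'},X]\,\mathcal E_{jq'}+\frac12\sum\mathsf T'_{jq',iq''}\,[e_{jq'},[e_{iq''},X]] .
\]
The first sum is controlled by the $\alpha_j$. The second has norm at most $\Gamma\ep^3\la q\ra^3$ by (\ref{chain}) and (\ref{LR3}). This proves (\ref{form}).

By (\ref{w}), $\tn\Xi\le C\ep^{-1}\|\mathsf L\|\sqrt N(\mathcal A+\ep)$. Let $\Xi'_l$ denote the sum with creation operators in (\ref{form}). The canonical commutation relations give
\[
|\la\Xi'_l,\Xi'_{l'}\ra|\le(\mathsf L\alpha)_l(\mathsf L\alpha)_{l'}+(\mathsf L\kappa\mathsf L^{\rm t})_{ll'},\qquad\kappa_{jj'}=\sum_{q,q'}\la q\ra^2\la q'\ra^2|\la g_{jq}^>,g_{j'q'}^>\ra| .
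\]
By Lemma \ref{bessel}(b), $\sum_{j'}\kappa_{jj'}^2\le C$. We estimate the first term with the operator norm of $|\mathsf w|$ and the second with the Hilbert-Schmidt norms of $\mathsf w$ and $\kappa$. This gives
\[
\tn{\Xi'}^2\le C\|\mathsf L\|^2N\big(\ep^{-2}\mathcal A^2+\ep^{-1/2}\big).
\]
Thus the seminorm of (\ref{form}) is at most $C\la q\ra^3\|\mathsf L\|\sqrt N(\mathcal A+\ep^{1/2})$. We insert this into (\ref{A1}). Since $\|\mathsf L\|\le C\lambda^2e^{C\lambda\tau}$ in the second case, one of the two time integrations can be carried out, and
\[
\mathcal A(t)\le\Gamma\ep^{1/2}+C\lambda\int_0^tds\,e^{C\lambda(t-s)}\mathcal A(s).
\]
Gronwall's lemma, applied to $e^{-C\lambda t}\mathcal A(t)$, gives $\mathcal A\le\Gamma\ep^{1/2}$.

Steps 3 to 5 apply equally to $\psi_t$ and $\He$. In that case there is no field, $\tilde J=J$, the operator $F'$ replaces $F$, and $\alpha_j$ contains only the terms $\mathcal E_{jq}$. The same bound results.

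\medskip\noindent\emph{Step 6: Conclusion.}
We repeat (\ref{Duhamel}) with $K'$ in place of $K$, both for $\tP_s$ and for $\psi_s$. For self-adjoint $B$ the additional term satisfies
\[
\ep^{-1}|\la\tP_s,[E(y)-E'(y),B]\tP_s\ra|\le\sum_{j,q}\|[e_{jq},B]\|\,\|\mathcal E_{jq}\tP_s\|\le C\sum_j\|B\|_j\,\alpha_j,
\]
and likewise for $\psi_s$. The other terms are bounded by Lemma \ref{inter}, with $\|M_j\tP_s\|\le C(1+\alpha_j)$. So $\la\tP_t,\bar B\tP_t\ra$ and $\la\psi_t,\bar B\psi_t\ra$ both differ from $\la\psi_0,\bar B^{K'}(t)\psi_0\ra$ by at most $\Gamma\ep^{1/2}N$. Since $\|Z_{jq}\Omega\|\le\ep c_q$, Lemma \ref{undress} gives $d_N\le\Gamma\ep^{1/2}$.\qed

\end{document}
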